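\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\TD}{\mathrm{TD}}

\begin{document}

\title{A Short Proof of Optimality for Fractional Repetition Codes\\ based on Tur\'an Graphs and Transversal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional repetition (FR) codes let a distributed storage system repair a failed node by copying symbols from other nodes. Silberstein and Etzion showed that the FR codes based on Tur\'an graphs, and those based on transversal designs with large enough groups, attain the recursive bound of El Rouayheb and Ramchandran on the file size. We give one short proof of both results. It consists of a pigeonhole step and a double count of the edges in one cut of a Tur\'an graph. The count also explains the threshold on the group size. We show that the threshold condition has to hold for all reconstruction degrees up to the given one, and that in this form it is necessary as well as sufficient for the file size formula to meet the bound.
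\end{abstract}

\section{Introduction}
\label{sec:intro}

A distributed storage system spreads a file over $n$ nodes, so that any $k$ of them determine the file and a failed node can be rebuilt from the others. Regenerating codes~\cite{Dimakis} minimize the amount of data sent during a repair. Building on~\cite{Rashmi}, El Rouayheb and Ramchandran~\cite{RoRa} proposed a scheme in which a repair needs no computation. The file is encoded by an MDS code, and copies of the coded symbols are assigned to the nodes by a \emph{fractional repetition} (FR) code.

In an $(n,\alpha,\rho)$ FR code each of the $n$ nodes holds a set of $\alpha$ symbols, and each symbol is held by exactly $\rho\geq 2$ nodes. The \emph{file size} $M(k)$ for \emph{reconstruction degree} $k$ is the least number of distinct symbols held by $k$ nodes. It was shown in~\cite{RoRa} that
\begin{equation}
\label{eq:bound}
M(k)\leq\varphi(k),\quad\text{where}\quad \varphi(1)=\alpha,\quad
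\varphi(k+1)=\varphi(k)+\alpha-\left\lceil\frac{\rho\varphi(k)-k\alpha}{n-k}\right\rceil .
\end{equation}
A code is \emph{$k$-optimal} if no FR code with the same parameters has a larger $M(k)$, and \emph{optimal} if this holds for every $k\leq\alpha$. Thus equality in~(\ref{eq:bound}) implies $k$-optimality.

The main result of Silberstein and Etzion~\cite{SiEt} is that, for $k=br+t\leq\alpha$ with $0\leq t<r$,
\begin{equation}
\label{eq:main}
M(k)=k\alpha-\binom{k}{2}+r\binom{b}{2}+bt=\varphi(k)
\end{equation}
for two families of codes. The first has $\rho=2$ and is based on Tur\'an graphs with $r$ parts~\cite[Thm.~8]{SiEt}. The second has $\rho=r\geq3$ and is based on transversal designs whose group size $\alpha$ exceeds an explicit threshold $\alpha_0$~\cite[Thm.~28]{SiEt}. Their proof identifies the densest induced subgraphs of a Tur\'an graph and then evaluates $\varphi$ by algebraic inductions. The induction for graphs is left to the reader. The one for designs has two cases, according to whether $\rho$ divides $k$.

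Several papers treat the first equality in~(\ref{eq:main}), or one direction of it. A short argument which quotes Tur\'an's theorem appears in~\cite[Thm.~9]{SiEt} and in~\cite{SiEt2}, but it gives only a lower bound on $M(k)$ (see Remark~\ref{rem:floor}). Olmez and Ramamoorthy~\cite{OlRa} found the file size of grid codes, and of certain codes from Latin squares for $k\leq\rho$. Porter, Silas, and Wootters~\cite{PSW} derived the lower bound for their load-balanced codes by counting pairs of nodes and balancing the parts. We know of no proof of the equality with $\varphi(k)$ other than the one in~\cite{SiEt}.

In this paper we prove~(\ref{eq:main}) for both families at once. The point is that the numerator in~(\ref{eq:bound}) is the size of a cut in a Tur\'an graph, minus a term which vanishes for $\rho=2$. The vertices on the far side of this cut meet numbers of cut edges which differ by at most one, so the ceiling in~(\ref{eq:bound}) can be read off. The proof has no cases, and it needs neither Tur\'an's theorem nor a description of the densest subgraphs. It relies on no outside result, since we include the short proof of~(\ref{eq:bound}).

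One hypothesis needs care. Theorem~28 of~\cite{SiEt} is stated with the condition $\alpha>\alpha_0(k)$, whereas its inductive proof uses $\alpha>\alpha_0(i)$ for all $i\leq k$. These conditions differ, and under the first one alone the statement is false (Example~\ref{ex:counter}). We prove the theorem under the second condition. We then show that the first condition still gives the formula for $M(k)$, and that it gives $M(k)=\varphi(k)$ only if the second condition holds. Hence each assertion of that theorem is proved here whenever it is true.

Section~\ref{sec:prelim} describes the two families in common terms. Section~\ref{sec:core} contains the proof. Sections~\ref{sec:rho2} and~\ref{sec:rho3} specialize it to $\rho=2$ and to $\rho>2$, and Section~\ref{sec:conclusion} concludes. The Appendix deals with the weaker hypothesis $\alpha>\alpha_0(k)$.

\section{Preliminaries}
\label{sec:prelim}

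This section fixes the graphs, designs, and notation used in the proof.

\subsection{Tur\'an Graphs}

Let $n=rm$ with $r\geq2$. The \emph{$(n,r)$-Tur\'an graph} $T$ has the vertices $0,1,\ldots,n-1$. Its \emph{parts} are the $r$ residue classes modulo $r$, each of size $m$, and two vertices are adjacent when they lie in different parts.

Let $S_k=\{0,1,\ldots,k-1\}$, and let $e(k)$ be the number of edges inside $S_k$. Write $k=br+t$ with $0\leq t<r$. Then $S_k$ has $b+1$ vertices in each of $t$ parts. It has $b$ vertices in each of the other $r-t$ parts, which we call \emph{light}. Counting the nonadjacent pairs gives $e(k)=\binom k2-r\binom b2-bt$. So the middle expression in~(\ref{eq:main}) is
\[
L(k)=k\alpha-e(k).
\]
For $k<n$ the vertex $k$ lies in a light part and has $k-b$ neighbours in $S_k$. Therefore
\begin{equation}
\label{eq:L}
L(1)=\alpha,\qquad L(k+1)=L(k)+\alpha-(k-b).
\end{equation}

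\subsection{FR Codes from Tur\'an Graphs and Transversal Designs}

We call an $(n,\alpha,\rho)$ FR code \emph{$r$-partite} if its nodes can be identified with the vertices of $T$ so that two distinct nodes share exactly one symbol when they are adjacent, and no symbol otherwise. Each symbol of a node is held by $\rho-1$ other nodes, so the degree of $T$ is
\begin{equation}
\label{eq:degree}
n-m=(\rho-1)\alpha .
\end{equation}
In particular, $\alpha\leq n-\rho+1$. Both families of~\cite{SiEt} are of this kind.

\begin{itemize}
\item The symbols of the code $C_T$ are the edges of $T$, and an edge is held by its two ends. This code is $r$-partite, with $\rho=2$ and $\alpha=n-m$.

\item A \emph{transversal design} $\TD(\rho,\alpha)$ has $\rho$ disjoint \emph{groups} of $\alpha$ points. Each of its \emph{blocks} consists of one point from every group, and two points from different groups lie in a unique block. The nodes of the code $C_{\TD}$ are the points, its symbols are the blocks, and a block is held by its points. The blocks through a point correspond to the $\alpha$ points of any other group. Thus $C_{\TD}$ is an $r$-partite $(\rho\alpha,\alpha,\rho)$ FR code, with $r=\rho$ and $m=\alpha$.
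\end{itemize}

\section{File Size of $r$-Partite FR Codes}
\label{sec:core}

In this section we show that $L(k)\leq M(k)\leq\varphi(k)$ and then compare the two ends. The first lemma is the bound of~\cite{RoRa}, in a range which includes all $k\leq\alpha$ for $r$-partite codes.

\begin{lemma}[\cite{RoRa}]
\label{lm:upper}
Every $(n,\alpha,\rho)$ FR code satisfies $M(k)\leq\varphi(k)$ for $1\leq k\leq n-\rho+1$.
\end{lemma}

\begin{proof}
Take $k\leq n-\rho$ nodes which hold $x=M(k)$ distinct symbols. The other $n-k$ nodes hold $\rho x-k\alpha$ copies of these symbols. Adding a node which holds the most copies gives $M(k+1)\leq\lfloor x+\alpha-\frac{\rho x-k\alpha}{n-k}\rfloor$. The right-hand side is nondecreasing in $x$ because $\rho\leq n-k$, and the lemma follows by induction.
\end{proof}

The lower bound uses the vertex deletion step familiar from inductive proofs of Tur\'an's theorem (see, e.g., \cite[Ch.~IV]{Bollobas}).

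\begin{lemma}
\label{lm:lower}
Every $r$-partite FR code satisfies $M(k)\geq L(k)$ for $1\leq k\leq n$.
\end{lemma}

\begin{proof}
Let $b=\lfloor k/r\rfloor$. Among any $k+1$ nodes, some $b+1$ lie in the same part. One of these shares at most $k-b$ symbols with the other $k$ nodes. Hence $M(k+1)\geq M(k)+\alpha-(k-b)$, and the lemma follows from~(\ref{eq:L}) by induction.
\end{proof}

For $j=br+t$ with $0\leq t<r$, let
\begin{equation}
\label{eq:D}
D(j)=(r-t)(m-b)-(\rho-2)e(j).
\end{equation}
The first term counts the vertices outside $S_j$ which lie in light parts. Therefore $D(j)\leq n-j$.

\begin{theorem}
\label{thm:core}
Let $1\leq k\leq\alpha$. An $r$-partite $(n,\alpha,\rho)$ FR code with $D(j)>0$ for all $1\leq j<k$ satisfies
\[
M(k)=L(k)=\varphi(k).
\]
\end{theorem}

\begin{proof}
Let $j=br+t<n$ with $0\leq t<r$, and count the edges of $T$ which leave $S_j$. By~(\ref{eq:degree}), their number is
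\[
(\rho-1)\alpha j-2e(j)=\rho L(j)-j\alpha+(\rho-2)e(j).
\]
On the other hand, a vertex outside $S_j$ has $j-b$ neighbours in $S_j$ if its part is light, and $j-b-1$ otherwise. So the same number equals $(j-b-1)(n-j)+(r-t)(m-b)$. Comparing the two counts gives
\begin{equation}
\label{eq:key}
\frac{\rho L(j)-j\alpha}{n-j}=j-b-1+\frac{D(j)}{n-j}.
\end{equation}
For $1\leq j<k$ we have $0<D(j)\leq n-j$, so the ceiling of~(\ref{eq:key}) is $j-b$. By~(\ref{eq:L}), the values $L(1),\ldots,L(k)$ then obey the recursion~(\ref{eq:bound}) which defines $\varphi$. Thus $L(k)=\varphi(k)$, and $M(k)$ lies between these two numbers by Lemmas~\ref{lm:upper} and~\ref{lm:lower}.
\end{proof}

\section{Codes with Repetition Degree $2$}
\label{sec:rho2}

For $\rho=2$ the second term of~(\ref{eq:D}) vanishes, and we obtain Theorem~8 of~\cite{SiEt}.

\begin{theorem}
\label{thm:turan}
Let $T$ be the $(n,r)$-Tur\'an graph and let $\alpha=(r-1)n/r$. For every $k=br+t$ with $1\leq k\leq\alpha$ and $0\leq t<r$, the code $C_T$ satisfies
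\[
M(k)=k\alpha-\binom k2+r\binom b2+bt=\varphi(k).
\]
In particular, $C_T$ is optimal.
\end{theorem}

\begin{proof}
For $j<n$, the number $D(j)$ counts the vertices outside $S_j$ in light parts, and the vertex $j$ is one of them. So $D(j)>0$ and Theorem~\ref{thm:core} applies.
\end{proof}

\begin{remark}
\label{rem:floor}
The file size of $C_T$ is also given as $k\alpha-\lfloor\frac{r-1}{r}\cdot\frac{k^2}{2}\rfloor$ in~\cite[Thm.~9]{SiEt} and~\cite{SiEt2}. Since $e(k)=\frac{r-1}{r}\cdot\frac{k^2}{2}-\frac{t(r-t)}{2r}$, this expression equals $M(k)$ exactly when $t(r-t)<2r$, which always holds for $r\leq7$. In general it is only a lower bound. For the $(16,8)$-Tur\'an graph and $k=4$ it gives $49$, while $M(4)=50$.
\end{remark}

\section{Codes with Repetition Degree $\rho>2$}
\label{sec:rho3}

In this section we apply Theorem~\ref{thm:core} to $C_{\TD}$, so that $r=\rho\geq3$ and $m=\alpha$. By~(\ref{eq:D}), the condition $D(j)>0$ says that $\alpha>\alpha_0(j+1)$, where
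\begin{equation}
\label{eq:alpha0}
\alpha_0(j+1)=b+\frac{(\rho-2)\,e(j)}{\rho-t}\qquad\text{for } j=b\rho+t,\quad 0\leq t<\rho .
\end{equation}
Hence Theorem~\ref{thm:core} takes the following form, which is Theorem~28 of~\cite{SiEt} with the hypothesis used in its proof.

\begin{theorem}
\label{thm:TD}
Let $\rho\geq3$ and $k=b\rho+t$, with $1\leq k\leq\alpha$ and $0\leq t<\rho$. If $\alpha>\alpha_0(i)$ for all $1\leq i\leq k$, then the code based on any $\TD(\rho,\alpha)$ satisfies
\[
M(k)=k\alpha-\binom k2+\rho\binom b2+bt=\varphi(k).
\]
In particular, it is $k$-optimal.
\end{theorem}

\begin{remark}
The threshold~(\ref{eq:alpha0}) is exactly the one in~\cite{SiEt}. Let $k=b\rho+t\geq1$ with $0\leq t<\rho$. If $t\geq1$, then $S_{k-1}$ is $S_{b\rho}$ with $t-1$ vertices added, so $e(k-1)=\binom\rho2b^2+(\rho-1)b(t-1)+\binom{t-1}{2}$ and
\[
\alpha_0(k)=b+\frac{(\rho-2)e(k-1)}{\rho-t+1}
=\frac{b^2\rho\binom{\rho-1}{2}+(\rho-2)\binom{t-1}{2}+b\big((\rho^2+1)(t-1)-\rho(3t-4)\big)}{\rho-t+1}.
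\]
If $t=0$, then $S_{k-1}$ is $S_{b\rho}$ with one vertex removed, so $e(k-1)=\binom\rho2b^2-(\rho-1)b$ and
\[
\alpha_0(k)=b-1+(\rho-2)e(k-1)=b(b\rho-2)\binom{\rho-1}{2}+b-1 .
\]
The two right-hand sides are the expressions which define $\alpha_0(k)$ in~\cite{SiEt}.
\end{remark}

This completes the proof of the results of~\cite{SiEt} stated in~(\ref{eq:main}). The next example shows that $\alpha_0$ is not monotone, and that the hypothesis of Theorem~\ref{thm:TD} cannot be replaced by $\alpha>\alpha_0(k)$.

\begin{example}
\label{ex:counter}
The addition table of $\mathbb{Z}_7$ gives a $\TD(3,7)$, and hence a $(21,7,3)$ FR code. From~(\ref{eq:alpha0}), (\ref{eq:L}), and~(\ref{eq:bound}) we obtain the following values.
\[
\begin{array}{|c|ccccccc|}
\hline
k&1&2&3&4&5&6&7\\ \hline
\alpha_0(k)&0&0&1&2&7/2&9&6\\
L(k)&7&13&18&23&27&30&33\\
\varphi(k)&7&13&18&23&27&31&34\\ \hline
\end{array}
\]
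For $k=7$ we have $k\leq\alpha$ and $\alpha>\alpha_0(k)$, but $L(k)\neq\varphi(k)$.
\end{example}

The following supplement, proved in the Appendix, states exactly what holds under the single inequality.

\begin{theorem}
\label{thm:single}
Let $\rho\geq3$ and $1\leq k\leq\alpha$, and consider the code based on a $\TD(\rho,\alpha)$.
\begin{enumerate}
\item If $\alpha>\alpha_0(k)$, then $M(k)=L(k)$.
\item If $\alpha\leq\alpha_0(i)$ for some $1\leq i\leq k$, then $L(k)<\varphi(k)$.
\end{enumerate}
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

We derived the optimality theorems of~\cite{SiEt} for Tur\'an graphs and for transversal designs from the single identity~(\ref{eq:key}). The term $(\rho-2)e(j)$ in~(\ref{eq:D}) is the reason why designs need a threshold and graphs do not. Theorem~\ref{thm:core} also applies when $2<\rho<r$. In that case the $r$-partite codes are those given by uniform group divisible designs, which were used to construct FR codes in~\cite{Zhu}. We have not determined whether $C_{\TD}$ remains $k$-optimal when $M(k)=L(k)<\varphi(k)$, as in Example~\ref{ex:counter}.

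\appendix[Proof of Theorem~\ref{thm:single}]

\emph{Part 1.} We choose distinct nodes $v_0,\ldots,v_{k-1}$, with $v_j$ in the same part as the vertex $j$, so that no three of them share a symbol. Such nodes hold exactly $k\alpha-e(k)$ distinct symbols, and then $M(k)=L(k)$ by Lemma~\ref{lm:lower}. Sets of this kind were used to compute file sizes in~\cite{OlRa}, and we build one by the usual greedy construction of an arc.

Let $f(j)$ be the number of edges inside $S_j$ which miss the part of the vertex $j$. When $v_j$ is to be chosen, $\lfloor j/\rho\rfloor$ nodes of this part have been used. A symbol shared by two earlier nodes is held by exactly one node of the part, and that node is already used if one of the two lies in the part. So a choice for $v_j$ exists provided that
\begin{equation}
\label{eq:greedy}
\alpha>\lfloor j/\rho\rfloor+f(j).
\end{equation}
The shift $x\mapsto x+1$ maps the edges counted by $f(j)$ injectively to edges counted by $f(j+1)$. It is therefore enough to check~(\ref{eq:greedy}) for $j=k-1$. Write this $j$ as $b\rho+t$ with $0\leq t<\rho$. By symmetry, each of the $\rho-t$ light parts is missed by $f(j)$ edges inside $S_j$. Every edge misses $\rho-2$ parts, so $(\rho-t)f(j)\leq(\rho-2)e(j)$. By~(\ref{eq:alpha0}), $b+f(j)\leq\alpha_0(k)<\alpha$, as required.

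\medskip
\emph{Part 2.} Let $\delta(j)=\varphi(j)-L(j)$. The identity~(\ref{eq:key}) holds whatever the sign of $D(j)$. Together with~(\ref{eq:bound}) and~(\ref{eq:L}), it gives
\begin{equation}
\label{eq:delta}
\delta(j+1)=\delta(j)+1-\left\lceil\frac{D(j)+\rho\,\delta(j)}{n-j}\right\rceil .
\end{equation}
By assumption there is a least $h<k$ with $D(h)\leq0$, and $h\geq2$ since $e(0)=e(1)=0$. Theorem~\ref{thm:core} gives $\delta(h)=0$, so $\delta(h+1)\geq1$ by~(\ref{eq:delta}).

Now let $h<j<k$ and suppose that $\delta(j)\geq1$. Since $e(j)\geq e(3)=3$ and $\rho\geq3$, we have $D(j)\leq n-j-3(\rho-2)\leq n-j-\rho$. Also $\rho\leq n-j$, because $j<\alpha\leq n-\rho+1$. Hence
\[
D(j)+\rho\,\delta(j)\leq n-j+\rho\,(\delta(j)-1)\leq(n-j)\,\delta(j),
\]
and~(\ref{eq:delta}) gives $\delta(j+1)\geq1$. By induction, $\delta(k)\geq1$.\hfill$\blacksquare$

\end{document}
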